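\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\cL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newenvironment{proof}{\par\noindent{\bf Proof }}{\hfill$\Box$\par\medskip}

\begin{document}
\title{Algebraic areas of segments, finite stationary phase expansions and Dupin hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D\subset\R^n$ be a bounded domain with connected real analytic boundary. We prove that the surface area of the part of $D$ cut off by a hyperplane is an algebraic function of the hyperplane if and only if all principal curvatures of $\partial D$ have even multiplicities. This solves the surface area counterpart of Arnold's problem on integrable bodies, in every dimension and without convexity. The same condition characterizes the complete hypersurfaces whose small caps have volume and area polynomial in the height or, equivalently, whose single and double layers have finite stationary phase expansions. The proof turns the two finite expansions into a solution of the wave equation supported on its front, and follows this solution to the focal points.
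\end{abstract}

\section{Introduction}

A body in $\R^n$ is {\it polynomially integrable} \cite{Ag1} if the volumes of its parallel sections depend polynomially on the position of the cutting hyperplane. Among smooth convex bodies, only ellipsoids in odd dimensions have this property \cite{KMY}.

In \cite{Ag2}, Agranovsky studied the same property for small caps of a strictly convex hypersurface. He related it to the finiteness of a stationary phase expansion and conjectured that it singles out the quadrics. He proved this when one osculating paraboloid has contact of order higher than four, and raised the problem of characterizing hypersurfaces by the finiteness of such expansions.

Behind these questions stands Arnold's problem \cite[1987-14, 1990-27]{Ar}: for which smooth bodies is the volume cut off by a hyperplane algebraic? Vassiliev \cite{V1} showed that there are none in even dimensions, and found non-convex candidates in odd dimensions \cite{V3}. Shan \cite{Sh} recently proved that the convex ones are ellipsoids. See \cite{Su} for a survey.

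The two classical sources of the problem concern surface area as well as volume. Archimedes found both the volume and the area of a spherical segment. Newton's Lemma XXVIII \cite{N} denies the algebraicity of both the area and the arc cut from an oval. In this article we ask: {\it which hypersurfaces share both properties of the sphere?}

We give a complete answer for compact hypersurfaces, and more generally for those closed in $\R^n$: {\it exactly those whose principal curvatures all have even multiplicities.} The answer is thus a class of Dupin hypersurfaces, which contains the cyclides and isoparametric hypersurfaces with even multiplicities. The main point is the necessity of the condition. It derives the global geometry of the hypersurface from information on arbitrarily small caps near one point.

We do not obtain a classification based on the volume alone, except for bodies with a rational unit normal (Corollary \ref{C:cor}).

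\section{Definitions and main results}

Put $d=n-1$. Let $M\subset\R^n$ be a connected real analytic hypersurface with unit normal field $\nu$, and let $B=-d\nu$ be its shape operator. We say that $M$ {\it has even multiplicities} if, at every point, every eigenvalue of $B$ has even multiplicity. This forces $n$ to be odd.

A point is {\it elliptic} if $B$ is positive definite there. We always assume that $M$ has an elliptic point. A point is {\it regular} if the principal curvatures are nonzero and the number of distinct ones is maximal. The non-regular points form a proper analytic subset. We call $M$ a {\it Dupin hypersurface} if, on the regular set, each principal curvature has zero derivative along its own eigenspace. For multiplicities at least two this is automatic, by the Codazzi equation \cite[Ch.~2]{CR}.

If $a$ is elliptic and $t>0$ is small, the hyperplane $T_aM+t\nu(a)$ cuts off a small cap around $a$. Let $S^a(t)$ be the area of the cap and $A^a(t)$ the $d$-dimensional volume of its flat base. The volume under the cap is a primitive of $A^a$. Polynomial integrability in the sense of \cite{Ag2} means that the functions $A^a$ are polynomials near $t=0$.

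\begin{definition}
$M$ is {\rm Archimedean} at an elliptic point if, for every $a\in M$ near this point, both $A^a(t)$ and $S^a(t)$ are polynomials for small $t\ge0$.
\end{definition}

\begin{theorem}\label{T:local}
Let $M$ be as above.
\begin{enumerate}
\item If $M$ has even multiplicities, then it is Archimedean at all elliptic points, and the degrees of $A^a$ and $S^a$ do not exceed $n-1$.
\item If $M$ is Archimedean at one elliptic point, then it is a Dupin hypersurface contained in an algebraic hypersurface. If, in addition, $M$ is a closed subset of $\R^n$, then it has even multiplicities.
\end{enumerate}
\end{theorem}

Now let $M$ bound a bounded domain $D$, with $\nu$ the inner normal. Consider the segment $D\cap\{\ip\xi x\le t\}$, $\xi\neq0$. Let $V(\xi,t)$ be its volume, and let $S(\xi,t)$ and $A(\xi,t)$ be the areas of the curved and flat parts of its boundary. Then $P=S+A$ is its surface area. By the divergence theorem, for $|\xi|=1$,
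\begin{equation}\label{E:SA}
S=\int_{M\cap\{\ip\xi y\le t\}}dS,\qquad A=\partial_tV=\int_{M\cap\{\ip\xi y\le t\}}\ip\xi\nu\,dS .
\end{equation}
These functions are continuous. Such a function $G$ is {\it algebraic} if $\Phi(\xi,t,G(\xi,t))\equiv0$ for a nonzero polynomial $\Phi$. For continuous functions this is the same as being semialgebraic. Recall that $M$ is {\it taut} if every squared distance function which is a Morse function on $M$ is perfect over $\mathbb Z_2$.

\begin{theorem}\label{T:global}
Let $D\subset\R^n$, $n\ge2$, be a bounded domain with connected real analytic boundary $M$. The following are equivalent.
\begin{enumerate}
\item[(a)] The surface area $P$ is algebraic.
\item[(b)] The volume $V$ and the curved area $S$ are algebraic.
\item[(c)] $M$ is Archimedean at some elliptic point.
\item[(d)] $M$ has even multiplicities.
\item[(e)] $M$ is taut and its $\mathbb Z_2$-homology vanishes in odd degrees.
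\end{enumerate}
In this case $A(\xi,\cdot)$ and $S(\xi,\cdot)$ are piecewise polynomials of degree at most $n-1$ for almost every $\xi$.
\end{theorem}

The last statement means that the stationary phase expansions for the Fourier transforms of $D$ and of its surface measure are finite and exact.

Condition (d) is invariant under M\"obius transformations. It holds for spheres and for the stereographic images of isoparametric hypersurfaces with even multiplicities, such as Cartan's examples in $\R^7$, $\R^{13}$ and $\R^{25}$ (see \cite[Ch.~3]{CR}). It also holds for Vassiliev's candidates \cite{V3}, the thin tubes around $S^{k-1}\subset\R^k\subset\R^{k+l}$ with $k\ge3$ odd and $l\ge2$ even, whose multiplicities are $k-1$ and $l$. So these tubes are algebraically integrable, and their convex parts show that the conjecture of \cite{Ag2} does not hold as stated.

\begin{corollary}\label{C:cor}
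\begin{enumerate}
\item If the boundary of a convex set, bounded or not, is connected, real analytic and Archimedean at one elliptic point, then it is a sphere.
\item Let $n$ be odd, let $D$ be as in Theorem \ref{T:global}, and suppose that $\nu$ is the restriction of a rational map. Then $V$ is algebraic if and only if $M$ has even multiplicities.
\end{enumerate}
\end{corollary}

\subsection{Plan of the proof}
In Section \ref{S:exp} we show that the two finite expansions lie in finite-dimensional spaces over the field of rational functions of the frequency $\xi$. These spaces differ by the factor $|\xi|$. Consequently, the nonlocal operator with symbol $|\xi|$ takes some distribution supported on $M$ to another one, in the sense of formal expansions.

In Section \ref{S:wave} we use this pair as Cauchy data. The resulting progressing wave has finitely many terms, so its last coefficient is harmonic. At a focal point of odd multiplicity this coefficient would have half-integer order, which is impossible. A link between one-term progressing waves in $\R^3$ and Dupin cyclides was found by Friedlander \cite{Fr}.

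In Section \ref{S:even} we prove the converse by applying Liouville's theorem to the family of parallel hypersurfaces. Section \ref{S:closed} passes from polynomial caps to algebraic segments and back.

\section{Stationary phase expansion}\label{S:exp}

\subsection{Layers and their expansions}
Near $M$ write $x=y+\rho\nu(y)$, $y\in M$. Put $E_j(\rho)=\rho_+^j/j!$ for $j\ge0$ and $E_j=\delta^{(-j-1)}$ for $j<0$. Then $E_j'=E_{j-1}$ and $\rho E_j=(j+1)E_{j+1}$. We consider formal series
$$u=\sum_{j\ge j_0}u_j(y)E_j(\rho)$$
with real analytic coefficients. Coefficients depending on $\rho$ are reduced to this form by Taylor expansion. We call $u$ a {\it layer} if $u_j=0$ for $j\ge0$. Differential operators with analytic coefficients act on these series and preserve layers. The surface measure is the layer $\sigma=E_{-1}$. The series $\chi=E_0$ satisfies $\partial_i\chi=\nu_i\sigma$.

Let $\Omega\subset M$ be a small open set of elliptic points, and let $\Gamma$ be the cone of positive multiples of the normals to $\Omega$. For $\xi\in\Gamma$ let $y(\xi)\in\Omega$ be the point with normal $\xi/|\xi|$, and put $h(\xi)=\ip\xi{y(\xi)}$. Then $\nabla h=y(\xi)$.

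Apply Laplace's method, the real form of the stationary phase method, to the integral $\int e^{-\ip\xi x}u_jE_j\,dx$ localized near $y(\xi)$. The expansion begins with
$$(2\pi)^{d/2}e^{-h(\xi)}\,\big(u_j\,(\det B)^{-1/2}\big)(y(\xi))\,|\xi|^{-d/2-j-1}.$$
Summing over $j$, we get a formal series $\cL u=e^{-h}\sum b_k$, where the $b_k$ are analytic homogeneous functions on $\Gamma$ of decreasing degrees. The form of the leading term shows that $\cL$ is injective. As usual,
\begin{equation}\label{E:L}
\cL(\partial_iu)=\xi_i\,\cL u,\qquad \cL(x_iu)=-\partial_{\xi_i}\cL u .
\end{equation}

\begin{lemma}\label{L:finite}
If $M$ is Archimedean at a point, then $n$ is odd and, for a suitable $\Omega$, the series $\cL\sigma$ and $\cL\chi$ are finite.
\end{lemma}
\begin{proof}
By the Morse lemma, $A^a(t)$ and $S^a(t)$ are products of $t^{d/2}$ and convergent power series with nonzero constant terms. The coefficients are analytic in $a$. Hence $d$ is even, and by Baire's theorem the degrees of the polynomials are bounded on some open set $\Omega$. At $\xi=\lambda\nu(a)$, the series $e^h\cL\chi$ and $e^h\cL\sigma$ are the termwise Laplace transforms of $A^a$ and $\partial_tS^a$.
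\end{proof}

\subsection{Algebraicity of $M$}
The next lemma adapts the comparison of the first and last terms of an expansion, which is the main idea of \cite{Ag2}.

\begin{lemma}\label{L:alg}
If $\cL\sigma$ is finite, then $M$ lies in an algebraic hypersurface.
\end{lemma}
\begin{proof}
Let $-d/2-N$ be the lowest degree in $\cL\sigma$, and let $p$ be a real polynomial of degree at most $k$. By \eqref{E:L}, no degree lower than $-d/2-N-2k$ occurs in $\cL(p^2\sigma)$.

Suppose that $p|_M$ vanishes at $a\in\Omega$ to finite order $m$. Then on the ray through $\nu(a)$ the series $\cL(p^2\sigma)$ has a nonzero term of degree $-d/2-m$: its coefficient is a Gaussian integral of the square of the leading form of $p|_M$. Hence $m\le N+2k$.

For large $k$ we have $\binom{k+n}{n}>\binom{N+2k+d}{d}$. So some $p\ne0$ of degree at most $k$ vanishes on $M$ at $a$ to order greater than $N+2k$. By analyticity it vanishes on $M$.
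\end{proof}

\subsection{Multiplication by $|\xi|$}

\begin{proposition}\label{P:pair}
Suppose that $\cL\sigma$ and $\cL\chi$ are finite. Then there are nonzero layers $u$ and $v$, defined on all of $M$, such that $\cL v=|\xi|\,\cL u$.
\end{proposition}
\begin{proof}
By Lemma \ref{L:alg}, $h$ is an algebraic function. Let $\K=\R(\xi,h)$ and $\kappa_0=[\K:\R(\xi)]$. The field $\K$ is closed under differentiation, so it contains the coordinates of $y(\xi)=\nabla h$.

Represent $\Omega$ as a graph $x_n=f(x')$, with $\xi_n>0$ on $\Gamma$. The derivatives of $f$ are rational functions of $x\in M$, so their values at $y(\xi)$ belong to $\K$. Put $\vartheta=(\xi_n^d\det f'')^{-1/2}$, evaluated at $y(\xi)$. Since $\vartheta^2\in\K$, the space
$$\mathcal E=e^{-h}\vartheta\,\K$$
is closed under differentiation. Its dimension over $\R(\xi)$ is $\kappa_0$.

For a function $\phi$ on $M$, the series $\cL(\phi\nu_n\sigma)$ is the expansion of
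$$\int e^{-\ip{\xi'}{x'}-\xi_nf(x')}\phi(x')\,dx'.$$
Each term is $e^{-h}\vartheta$ times a linear combination of derivatives of $\phi$ at the critical point. The coefficients are polynomials in $1/\xi_n$, the derivatives of $f$ and the entries of $(f'')^{-1}$, so they lie in $\K$.

Take first $\phi=1$. The series $\cL(\nu_n\sigma)=\xi_n\cL\chi$ is finite, hence belongs to $\mathcal E$. Next take $\phi=1/\nu_n=(1+|\nabla f|^2)^{1/2}$. The derivatives of $\phi$ are rational multiples of $\phi$, and $\phi=|\xi|/\xi_n$ at the critical point. Since $\cL\sigma$ is finite, we get $\cL\sigma\in|\xi|\,\mathcal E$. Therefore
$$|\xi|\,\cL\sigma\in\mathcal E .$$

Consider the layers $v_k=(\sum x_i\partial_i)^k(\nu_n\sigma)$, $0\le k<\kappa_0$. By \eqref{E:L}, $\cL v_k$ lies in $\mathcal E$, and its term of highest degree is $(2\pi)^{d/2}h^ke^{-h}\vartheta$. These elements are linearly independent over $\R(\xi)$. Indeed, the highest homogeneous part of a relation with polynomial coefficients would be an equation for $h$ of degree less than $\kappa_0$. So they form a basis of $\mathcal E$, and
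$$Q(\xi)\,|\xi|\,\cL\sigma=\sum_kQ_k(\xi)\,\cL v_k$$
for some polynomials $Q\ne0$ and $Q_k$. Put $u=Q(\partial)\sigma$ and $v=\sum Q_k(\partial)v_k$.
\end{proof}

\section{A finite progressing wave}\label{S:wave}

Put $W(y,\rho)=\det(1-\rho B_y)$. The zeros of $W(y,\cdot)$ are the focal radii. In the coordinates $(y,\rho)$,
\begin{equation}\label{E:Delta}
\Delta=W^{-1}\partial_\rho\,W\,\partial_\rho+W^{-1}\,{\rm div}_M\,W(1-\rho B)^{-2}\,\nabla_M .
\end{equation}
The formal series $w(x,t)=\sum_{j\ge j_0}a_j(x)E_j(\rho+t)$ solves $w_{tt}=\Delta w$ if the transport equations
\begin{equation}\label{E:transport}
2\,\partial_\rho\big(W^{1/2}a_{j+1}\big)=-W^{1/2}\Delta a_j,\qquad j\ge j_0-1,
\end{equation}
hold, with $a_{j_0-1}=0$.

\subsection{Termination of the transport equations}

\begin{lemma}\label{L:wave}
Let $u,v$ be as in Proposition \ref{P:pair}. Then \eqref{E:transport} has a nonzero solution, analytic near $M$, with $a_j=0$ for all $j\ge0$.
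\end{lemma}
\begin{proof}
The values $a_j|_M$ are free. Choose them successively so that $w|_{t=0}=u$.

For small $t$, $w(\cdot,t)$ is a series attached to the parallel hypersurface $\rho=-t$, for which $h$ is replaced by $h-t|\xi|$. Thus $\cL w=e^{-h+t|\xi|}\,b(\xi,t)$, where $b$ is a formal series of homogeneous functions. The wave equation gives $2|\xi|b_t+b_{tt}=0$. Looking at the term of highest degree in $b_t$, we see that $b_t=0$. Hence $\cL(w_t|_{t=0})=|\xi|\cL u=\cL v$, and so $w_t|_{t=0}=v$.

Consider
$$g=\sum_{j\ge0}a_j(x)\frac{(\rho+t)^j}{j!}$$
as a formal power series in $\rho$ and $t$, with coefficients analytic in $y$. By \eqref{E:transport}, $g_{tt}=\Delta g$. Its Cauchy data at $t=0$ are the parts of $u$ and $v$ with $j\ge0$, which vanish. So $g=0$. Expanding in the independent variables $\rho$ and $\rho+t$, we see that each $a_j$, $j\ge0$, vanishes to infinite order on $M$. Being analytic, it vanishes identically.
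\end{proof}

By \eqref{E:transport}, {\it the last nonzero coefficient $a_j$ is a harmonic function.}

\subsection{Curvature spheres}
We need the classical description of a hypersurface as an envelope of spheres. Let $1/R$ be a principal curvature of multiplicity $m$ near a regular point, and suppose that $dR$ vanishes on its eigenspace. The focal map $C=y+R\nu$ satisfies
\begin{equation}\label{E:dC}
dC=(1-RB)\,dy+\nu\,dR .
\end{equation}
It has constant rank $d-m$, and its kernel is the eigenspace. So $C$ and $R$ are functions of a parameter $z$ in a small ball $Z\subset\R^{d-m}$.

Let $T_z$ be the image of $dC$ and $N_z=T_z^\perp$, so that $\dim N_z=m+1$. By \eqref{E:dC}, $\ip{dC}\nu=dR$, and the form $|dC|^2-dR^2$ is positive definite on $Z$. Therefore the component $\nu_0$ of $\nu$ in $T_z$ depends only on $z$, and $|\nu_0|<1$. With $\varrho(z)=(1-|\nu_0|^2)^{1/2}$ we obtain
\begin{equation}\label{E:canal}
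\nu=\nu_0(z)+\varrho(z)\,\omega,\qquad y=C(z)-R(z)\nu,
\end{equation}
where $\omega$ is a unit vector in $N_z$. An analytic orthonormal frame identifies $N_z$ with $\R^{m+1}$, and then $(z,\omega)$ are local coordinates on $M$.

\begin{lemma}\label{L:sphere}
If $M$ is closed in $\R^n$, then \eqref{E:canal} defines a local diffeomorphism of the whole of $Z\times S^m$ into $M$. At each point of the image the normal is given by \eqref{E:canal}, and $1/R(z)$ is a principal curvature of multiplicity exactly $m$.
\end{lemma}
\begin{proof}
The map is analytic and sends an open set into the closed analytic submanifold $M$. Hence its whole image lies in $M$. The formula for $\nu$, and with it \eqref{E:dC}, persists by analytic continuation. So $|(1-RB)dy|^2=|dC|^2-dR^2$ on $Z\times S^m$. This form has rank $d-m$, and its kernel is tangent to the spheres, on which $dy$ is injective. Thus $dy$ is injective and $1-RB$ has rank $d-m$.
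\end{proof}

\subsection{Proof of Theorem \ref{T:local}(2)}
Lemmas \ref{L:finite} and \ref{L:alg} give the algebraicity. Let $a_j$ be as in Lemma \ref{L:wave}. Suppose that near some regular point a principal curvature $1/R$ has odd multiplicity $m$.

{\it Continuation to the focal point.} The coefficients of $W^{1/2}\Delta W^{-1/2}$ are analytic in $y$ and rational in $\rho$, with poles only at the real zeros of $W$. Integrating \eqref{E:transport} along paths in the upper half-plane, we continue all $a_j$ to single-valued analytic functions on
$$\{(y,\rho):\ y\in M,\ {\rm Im}\,\rho\ge0,\ W(y,\rho)\ne0\}.$$
The last nonzero coefficient remains harmonic.

Let $y$ vary in a relatively compact connected set on which $1/R(y)$ has constant multiplicity $m$, and put $r=R(y)-\rho$. Then $W$ is $r^m$ times a function which does not vanish for small $r$. Consider the finite sums of terms $r^k(\log r)^l\Psi(y,r)$, where $k\in\mathbb Z$, $l\ge0$, and $\Psi$ is analytic near $r=0$. This class is preserved by $W^{1/2}\Delta W^{-1/2}$ and by integration in $r$. By induction it contains every $W^{1/2}a_j$.

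In the last nonzero $a_j$, the coefficient of the highest power of $\log r$ is itself harmonic. So we have a complex-valued harmonic function
\begin{equation}\label{E:a}
H=r^\beta\Psi(y,r),\qquad \beta\in\tfrac12+\mathbb Z,\qquad \phi:=\Psi(\cdot,0)\not\equiv0,
\end{equation}
where $\Psi$ is analytic near $r=0$. We take $r>0$ small.

{\it The Dupin property.} Let $\Pi$ be the projection onto the eigenspace of $1/R$. The operator $(1-\rho B)^{-2}-R^2r^{-2}\Pi$ is analytic at $r=0$, and $\nabla_Mr=\nabla_MR$. Hence \eqref{E:Delta} gives
$$\Delta H=\beta(\beta+m-3)\,R^2\,|\Pi\nabla_MR|^2\,\phi\;r^{\beta-4}+O(r^{\beta-3}).$$
Since $\beta$ is not an integer, $\Pi\nabla_MR=0$. For even multiplicities this equality is automatic. So $M$ is a Dupin hypersurface.

{\it Exclusion of odd multiplicity.} Now let $M$ be closed. By Lemma \ref{L:sphere}, after shrinking $Z$, we can carry out the construction of \eqref{E:a} on $Z\times S^m$. Choose $z_0$ with $\phi(z_0,\cdot)\not\equiv0$. The point with coordinates $(z,\omega,r)$ is $x=C(z)-r\nu$. Put $z=z_0+\varepsilon\zeta$ and $r=\varepsilon s$. As $\varepsilon\to0$,
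$$\frac{x-C(z_0)}\varepsilon\to dC(\zeta)-s(\nu_0+\varrho\omega),\qquad \varepsilon^{-\beta}H\to s^\beta\phi(z_0,\omega),$$
with all derivatives, on compact subsets of $\{s>0\}$.

The limit map is a diffeomorphism onto $\R^n\setminus T_{z_0}$, and its component in $N_{z_0}$ is $-s\varrho\omega$. Hence the limit function defines a nonzero harmonic function on $\R^{m+1}\setminus\{0\}$, homogeneous of degree $\beta$. It follows that $\beta(\beta+m-1)=l(l+m-1)$ for an integer $l\ge0$. Then $\beta=l$ or $\beta=1-m-l$, contrary to \eqref{E:a}.

So all multiplicities are even at regular points. The characteristic polynomial of $B$ is therefore a square on a dense set, and hence everywhere. \hfill$\Box$

\section{Hypersurfaces with even multiplicities}\label{S:even}

We show that the coefficients of the expansion are polynomials in the distance to a parallel hypersurface, and that the higher ones vanish at infinity. A similar interplay of poles and decay occurs in the theory of Huygens operators \cite{CFV}.

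\begin{proposition}\label{P:even}
Let $M$ have even multiplicities. Let $y_0$ be a regular point, not necessarily elliptic, let $\xi=\pm\nu(y_0)$, and let $p=1$ or $p=\ip\xi\nu$. Then the contribution of $y_0$ to the stationary phase expansion of $\int_Me^{i\lambda\ip\xi y}p\,dS$ has the form
$$e^{i\lambda\ip\xi{y_0}}\sum_{k=0}^{d/2}b_k\lambda^{-d/2-k}.$$
\end{proposition}
\begin{proof}
We may assume that $\xi=\nu(y_0)$. For real $c$ consider the integral, localized near $y_0$,
$$I_c(\lambda)=\int e^{i\lambda\psi_c(y)}\,p\,W(y,c)\,dS(y),\qquad\psi_c=\ip\xi{y+c\nu(y)} .$$
The phase has a critical point at $y_0$, with Hessian $B(1-cB)$. If $c$ is not a focal radius, then
$$I_c(\lambda)\sim e^{i\lambda\psi_c(y_0)}\sum_{k\ge0}b_k(c)\lambda^{-d/2-k}.$$

{\it Step 1: $b_k$ is rational.} Let $\kappa_j$ be the principal curvatures at $y_0$ and $m_j$ their multiplicities. Since the $m_j$ are even, the determinant and signature factors in the stationary phase formula \cite[Theorem 7.7.5]{Ho} combine into
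$$(2\pi i)^{d/2}\prod_j\big(\kappa_j(1-c\kappa_j)\big)^{-m_j/2},$$
whatever the signs. The remaining factors are polynomials in $c$ and in the entries of the inverse Hessian. So $b_k(c)$ is a rational function, with poles at most at the points $1/\kappa_j$.

{\it Step 2: $b_k(c)=O(c^{d/2-k})$ as $c\to+\infty$.} Take $c\lambda$ as the large parameter. The new phase $\ip\xi\nu+c^{-1}\ip\xi y$ is non-degenerate at $c^{-1}=0$, and $c^{-d}W$ is a polynomial in $c^{-1}$. This gives the estimate.

{\it Step 3: $b_k$ has no poles.} Let $R$ be one of the focal radii and $m$ its multiplicity. Use the coordinates \eqref{E:canal}, with $y_0=(z_0,\omega_0)$, and put $s=c-R(z)$. Then $y+c\nu=C(z)+s\nu$, and $W\,dS$ is the signed area element of this parallel hypersurface.

The derivatives of $C+s\nu$ in $\omega$ span $\omega^\perp\subset N_z$ and contribute the factor $(s\varrho)^m$. The derivatives in $z$ are orthogonal to $\nu$, and $\ip\nu\omega=\varrho$. So they contribute $\pm\varrho^{-1}$ times the determinant of their projections to $T_z$. These projections are
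$$\partial_kC-(\partial_kR)\,\nu_0+s\,{\rm pr}_{T_z}\partial_k(\nu_0+\varrho\omega),$$
and they are affine functions of $(s,s\omega)$. Consequently,
\begin{equation}\label{E:amp}
p\,W\,dS=\sum_{j=0}^{d-m}s^{m+j}p_j(z,\omega)\,dz\,d\omega ,
\end{equation}
where $p_j$ is analytic in $z$ and is a polynomial in $\omega$ of degree at most $j+1$.

Let $\eta(z)$ be the projection of $\xi$ to $N_z$. Then $\eta(z_0)=\varrho\omega_0\ne0$, and
$$\psi_c=\ip\xi{C+s\nu_0}+s\varrho\ip\eta\omega .$$
Put $\mu=\lambda s\varrho|\eta|$ and $\tau=\ip\eta\omega/|\eta|$. Since $m$ is even, integration over the latitudes gives
$$\int_{S^m}e^{i\mu\tau}p_j\,d\omega=\int_{-1}^1e^{i\mu\tau}\tilde p_j(z,\tau)\,d\tau,$$
where $\tilde p_j$ is a polynomial in $\tau$ of degree at most $m+j-1$, analytic in $z$. The critical point near $\omega_0$ corresponds to $\tau=1$. Its contribution is $e^{i\mu}$ times a polynomial in $\mu^{-1}$ of degree at most $m+j$. The factor $s^{m+j}$ in \eqref{E:amp} cancels all negative powers of $s$.

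Thus, for $c\ne R(z_0)$ close to $R(z_0)$, the expansion of $I_c$ coincides with the expansion at $z_0$ of a finite sum
$$\sum_l\lambda^{-l}\int e^{i\lambda\tilde\psi(z,c)}q_l(z,c)\,dz,\qquad\tilde\psi=\ip\xi{C+s\nu_0}+s\varrho|\eta| .$$
Here $\tilde\psi$ and $q_l$ are analytic near $(z_0,R(z_0))$. The Hessian of $\tilde\psi$ at $z_0$ is the Schur complement of the $\omega$-block in $B(1-cB)$, that is, the restriction of $B(1-cB)$ to the other eigenspaces. It stays non-degenerate at $c=R(z_0)$. Hence $b_k(c)$ is bounded near this point.

By Steps 1--3, $b_k(c)\equiv0$ for $k>d/2$. It remains to put $c=0$.
\end{proof}

{\bf Proof of Theorem \ref{T:local}(1)} At a regular elliptic point $a$, the two expansions of Proposition \ref{P:even} are, up to the exponential factor, the termwise Fourier transforms of the Taylor series of $\partial_tS^a$ and $\partial_tA^a$ on $t>0$. So $S^a$ and $A^a$ are polynomials of degree at most $d$. The Taylor coefficients are continuous in $a$, so this holds at every elliptic point. \hfill$\Box$

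\section{Compact hypersurfaces}\label{S:closed}

In this section $M=\partial D$ and $\ell(x)=\ip\xi x$.

\subsection{Behavior at critical values}
Let $\ell$ be a Morse function on $M$, let $\phi$ be analytic, and put $G(t)=\int_{M\cap\{\ell\le t\}}\phi\,dS$. This function is analytic away from the critical values.

\begin{lemma}\label{L:Morse}
Suppose that the Hessian at a critical point with value $t_0$ has $p$ positive and $q$ negative squares, and that $p$ is even. Then, up to an analytic function, this point contributes to $G$ a term $(t_0-t)_+^{q/2}g(t)$ with $g$ analytic. If $q$ is even, the same holds with $(t-t_0)_+^{p/2}$.
\end{lemma}
\begin{proof}
Take analytic Morse coordinates, $\ell-t_0=|u'|^2-|u''|^2$. If $pq=0$, use polar coordinates. Otherwise put $r=|u'|^2$, $s=|u''|^2$ and $\tau=t-t_0$. By transversality, the complement of the box $\{r\le2\varepsilon,\ s\le\varepsilon\}$ contributes a function analytic at this critical point's value.

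Averaged over the spheres in $u'$ and $u''$, the density becomes $r^{p/2-1}s^{q/2-1}\tilde\phi(r,s)$, with $\tilde\phi$ analytic. Since $p$ is even, integration in $r$ gives
$$\int_{\max(0,-\tau)}^\varepsilon s^{q/2-1}\Psi(s+\tau,s)\,ds$$
with $\Psi$ analytic. The integral over $[0,\varepsilon]$ is analytic in $\tau$, and the integral over $[0,-\tau]$ is $(-\tau)^{q/2}$ times an analytic function. For the last assertion replace $\ell$ by $-\ell$.
\end{proof}

The next statement is the analogue for areas of Vassiliev's theorem \cite{V1}. We replace his reflection groups by a trace.

\begin{proposition}\label{P:evendim}
If $n$ is even, then $P$ is not algebraic.
\end{proposition}
\begin{proof}
Suppose it is. For a general $\xi$, on the successive intervals between critical values, $P(\xi,\cdot)$ equals algebraic functions $f_0=0,f_1,\dots,f_s={\rm area}(M)$. Continue them to a thin strip above the real axis which contains no singular points. They generate a finite extension of $\C(t)$.

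Since $d$ is odd, Lemma \ref{L:Morse} shows that $f_k-f_{k-1}$ is an odd function of $\sqrt{t-t_k}$ near the corresponding critical value $t_k$. So it is conjugate over $\C(t)$ to its negative, and its trace is zero. Then the nonzero constant $f_s$ has trace zero, which is absurd.
\end{proof}

\subsection{From algebraic to polynomial}
Here we adapt the monodromy argument of Vassiliev \cite{V2} and Shan \cite{Sh}. The new feature is the double cover on which the area form is defined.

\begin{proposition}\label{P:PL}
If $n$ is odd and $P$ is algebraic, then $M$ is Archimedean at some point.
\end{proposition}
\begin{proof}
Let $\Omega$ be a small neighborhood of a point of $M$ farthest from the origin. Its points are elliptic. For $\xi=\nu(a)$, $a\in\Omega$, and small $\tau>0$,
$$P(\xi,h(\xi)+\tau)=S^a(\tau)+A^a(\tau)>0 .$$
Divide the equation of $P$ by the largest possible power of $P$, and let $\tau\to0$. We get a nontrivial algebraic equation for $h$. Since $y(\xi)=\nabla h$, the Zariski closure of $M$ is a hypersurface $X=\{F=0\}\subset\C^n$. It is irreducible because $M$ is connected and analytic.

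{\it Step 1: the forms.} Adjoin $|\nabla F|$ to the function field of $X$. The extension has degree $e=1$ or $e=2$. Let $Y$ be a smooth projective model of it with a morphism $\pi=(\pi_0:\dots:\pi_n)$ to $\mathbb P^n$, such that $Y_\infty=\{\pi_0=0\}$ has simple normal crossings. Put $Y^0=Y\setminus Y_\infty$.

The forms $\alpha_i=\nu_i\,dS$ are, up to sign, products of $d$ of the differentials $dx_j$, so they are regular on $Y^0$. The area form $\alpha=\sum\nu_i\alpha_i$ is rational on $Y$. Since $\alpha^2=\sum\alpha_i^2$, it is also regular on $Y^0$. If $e=2$, passing to the other sheet preserves $\alpha_i$ and changes the sign of $\alpha$.

{\it Step 2: the pencil.} Fix a general unit vector $\xi=\nu(a)\in\Gamma$, and put $Y_t=\{\sum\xi_i\pi_i=t\pi_0\}$ and $Y^0_t=Y_t\cap Y^0$. The sections $\pi_1,\dots,\pi_n$ have no common zero on $Y_\infty$. By Bertini's theorem, $\{\sum\xi_i\pi_i=0\}$ is transversal to all strata of $Y_\infty$. Taking $\sum\xi_i\pi_i$ as a local coordinate and solving the equation of $Y_t$ for it, we see that near $Y_\infty$ the pairs $(Y_t,Y_t\cap Y_\infty)$ form a smooth family with normal crossings over all of $\C$ (compare \cite[Lemma 3.1]{Sh}). So $Y_t$ and $Y_t^0$ form fiber bundles over the complement of the finitely many critical values of $\ell|_{Y^0}$.

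The only critical points with value $h(\xi)$ are the $e$ points over $a$, and they are non-degenerate. Indeed, for general $\xi$ every critical point extends to a local holomorphic family of critical points, and distinct branches of the critical value take distinct values. The gradient in $\xi$ of the critical value is the image of the critical point in $\C^n$. If the value is $h$, this image is $\nabla h=a$, and $\pi$ is a local isomorphism over the general point $a$.

Let $t$ be slightly larger than $h(\xi)$. The vanishing cycle $\delta_1\subset Y_t^0$ is the boundary of the real cap. If $e=2$, the other vanishing cycle $\delta_2$ is its copy on the second sheet. By the Picard--Lefschetz formula \cite{AGV}, the monodromy around $h(\xi)$ acts on $H_{d-1}(Y^0_t)$ and on $H_{d-1}(Y_t)$ by
$$T\gamma=\gamma\pm\sum_{i=1}^e(\gamma\cdot\delta_i)\,\delta_i .$$
Here $\delta_i\cdot\delta_j=0$, because $d-1$ is odd and the cycles are disjoint.

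{\it Step 3: $\delta_1$ is homologous to zero in $Y_t$.} For $\gamma\in H_{d-1}(Y_t^0)$ consider the period
$$J_\gamma(t)=\int_\gamma\frac{\alpha+\sum\xi_i\alpha_i}{d\ell}.$$
With $\tau=t-h(\xi)$, we have $J_{\delta_1}=(A^a+S^a)'(\tau)$ and $J_{\delta_2}=(A^a-S^a)'(\tau)$. These functions are linearly independent: $A^a+S^a$ has order exactly $\tau^{d/2}$, while $S^a-A^a$ is positive and is $O(\tau^{d/2+1})$.

Let $\gamma$ belong to the monodromy orbit of $\delta_1$. For every integer $k$,
$$J_{T^k\gamma}=J_\gamma\pm k\sum_i(\gamma\cdot\delta_i)J_{\delta_i}$$
is a branch of the algebraic function $J_{\delta_1}$. There are finitely many branches, so $\gamma\cdot\delta_i=0$ for all $i$.

Let $\mathcal U\subset H_{d-1}(Y_t;\mathbb Q)$ be the span of the orbit of $[\delta_1]$. We have shown that $T$ is the identity on $\mathcal U$. By Deligne's theorem \cite[4.2.6]{De}, the monodromy representation on the rational homology of a smooth projective family over an algebraic curve is semisimple. So $\mathcal U$ has an invariant complement $\mathcal U'$, and the image of $T-1$ lies in $\mathcal U'$.

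By Poincar\'e duality this image is that of the positive semidefinite tensor $\sum[\delta_i]\otimes[\delta_i]$, namely the span of the $[\delta_i]$. Therefore $[\delta_1]\in\mathcal U\cap\mathcal U'=0$.

{\it Step 4: the periods are polynomials.} Let $\theta$ be one of the forms $\alpha,\alpha_i$, and let $\hat\delta_1$ be the Leray tube around $\delta_1$. Then
$$\frac{d^k}{dt^k}\int_{\delta_1}\frac\theta{d\ell}=\frac{k!}{2\pi i}\int_{\hat\delta_1}\frac{\theta}{(\ell-t)^{k+1}} .$$
We have $1/(\ell-t)=\pi_0/(\sum\xi_i\pi_i-t\pi_0)$. So for $k$ at least the order of the pole of $\theta$, the last integrand is holomorphic on $Y\setminus Y_t$. By Step 3, $\hat\delta_1$ is rationally homologous to zero in $Y\setminus Y_t$, and the integral vanishes.

Thus $S^a$ and $A^a$ are polynomials of bounded degree for general $a\in\Omega$. By continuity this holds for all $a\in\Omega$.
\end{proof}

\subsection{End of the proof of Theorem \ref{T:global}}

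The implication (b)$\Rightarrow$(a) follows from \eqref{E:SA}. Propositions \ref{P:evendim} and \ref{P:PL} give (a)$\Rightarrow$(c), and Theorem \ref{T:local}(2) gives (c)$\Rightarrow$(d).

(d)$\Rightarrow$(b). By Theorem \ref{T:local}, $M$ lies in an algebraic hypersurface $X$. It is the closure of a union of connected components of the smooth real locus of $X$, so it is semialgebraic.

For all unit $\xi$ outside a closed set of measure zero, the critical points of $\ell|_M$ are regular points of $M$. Their indices and coindices are even. By Lemma \ref{L:Morse}, $S(\xi,\cdot)$ and $A(\xi,\cdot)$ are analytic up to the endpoints on each interval between critical values.

The jumps of their derivatives at a critical value are given by the coefficients in the asymptotic expansions of
$$\int e^{i\lambda t}\,\partial_tS\,dt=\int_Me^{i\lambda\ell}\,dS,\qquad\int e^{i\lambda t}\,\partial_tA\,dt=\int_Me^{i\lambda\ell}\ip\xi\nu\,dS .$$
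By Proposition \ref{P:even}, the derivatives of order greater than $d$ do not jump. Both functions vanish for $t<\min_M\ell$. Hence each of them is a finite sum
$$\sum_j\sum_{k=d/2}^{d}c_{jk}(\xi)\,\big(t-h_j(\xi)\big)_+^k$$
over the critical values $h_j$. This proves the last statement of the theorem. The coefficients $c_{jk}$ are algebraic expressions in finite jets of $M$ at the critical points. So $S$ and $V$ are semialgebraic on a dense open set, and by continuity they are algebraic.

(d)$\Leftrightarrow$(e). The index at $y$ of the squared distance from $y+\rho\nu$ is the number of focal radii between $0$ and $\rho$, counted with multiplicity. Under (d) all indices are even. Such Morse functions are perfect, and the odd homology vanishes.

Conversely, a non-degenerate critical point survives a small shift of the center, and almost every center gives a Morse function. So (e) implies that every non-degenerate critical point has even index. Therefore all multiplicities are even at regular points, and hence everywhere. \hfill$\Box$

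\medskip
{\bf Proof of Corollary \ref{C:cor}} (1) The convex set contains no line, so $M$ is homeomorphic to $S^d$ or $\R^d$. By Theorem \ref{T:local} it has even multiplicities. As above, the squared distance Morse functions are perfect, so their indices are $0$ or $d$. Hence the first focal radius at each elliptic point has multiplicity $d$. These points are umbilic, and by analyticity $M$ is a sphere.

(2) In the proof of Proposition \ref{P:PL} we now have $e=1$. The algebraicity of $h$ follows from that of $V$ in the same way. Step 3 needs only one nonzero algebraic period, and we can use $(A^a)'$. So if $V$ is algebraic, then $M$ is Archimedean, and Theorem \ref{T:global} applies. The converse is part of that theorem. \hfill$\Box$

\section{Concluding remarks}

The volume problem is affinely invariant, while condition (d) is not. So the hypothesis on the area cannot be dropped, as the ellipsoids show. It brings the Euclidean structure into the problem through the factor $|\xi|$ in Proposition \ref{P:pair}.

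Two questions remain open. First, we do not know whether the algebraicity of the curved area $S$ alone implies (d). In that case the periods over $\delta_1$ and $\delta_2$ are proportional, and Step 3 does not apply. Second, the closedness of $M$ in Theorem \ref{T:local}(2) was used only in Lemma \ref{L:sphere}, to keep the curvature spheres away from singular points. We do not know whether a non-closed Archimedean hypersurface, which is necessarily Dupin, can have a principal curvature of odd multiplicity.

\end{document}
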